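# Moduli of log Calabi–Yau fibrations over bases of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the KSBA compactification of a family of polarized log Calabi–Yau fibrations with marked singular fibers, with no restriction on the dimension of the base or of the fibers. Every limit is again a fibration, and away from the marked divisor it comes from a stable family over an orbifold. The normalized compactification is finite over a moduli space of quasimaps from the base. We also construct a projective compactification that needs no marking, extending the stability condition of Inchiostro–Zhao from curves to arbitrary bases. The proofs use Higgs bundles, the canonical bundle formula, and the minimal model program.

## 1. Introduction

Good minimal models of intermediate Kodaira dimension, and Mori fiber spaces with a suitable boundary, are fibered in log Calabi–Yau pairs. KSBA theory compactifies their moduli, but it does not describe the fibration at the boundary. Inchiostro, Svaldi and Zhao [ISZ25] gave such a description for ruled surfaces. We give one in every dimension, and we show that the compactification itself can be computed on the base.

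A *polarized log Calabi–Yau fibration* is a morphism $f\colon X\to Z$ of normal projective varieties, with $f_*\mathcal O_X=\mathcal O_Z$ and $\dim X>\dim Z>0$, together with effective divisors $B$ and $A$ such that:

1. $K_X+B\sim_{\mathbb Q}f^*L$ with $L$ semiample;
2. $A$ is $\mathbb Q$-Cartier and $f$-ample, and $(X,B+\epsilon A)$ is lc for $0<\epsilon\ll1$;
3. every lc center of $(X,B)$ dominates $Z$.

A *marking* is an effective $\mathbb Q$-Cartier divisor $D$ on $Z$, with $L+\epsilon D$ ample for $0<\epsilon\ll1$, such that:

- over the generic point of each prime divisor not in $D$, the family $(X,B+\epsilon A)\to Z$ is locally stable and has a simultaneous log resolution;
- every $f$-exceptional divisor lies over $D$.

Thus any ample divisor containing the locus of degenerate fibers is a marking. Put $F=f^*D$. The pair $(X,B+\epsilon_1A+\epsilon_2F)$ is KSBA-stable for $0<\epsilon_1\ll\epsilon_2\ll1$. Fix an irreducible family of such pairs, and let $\overline M$ be its closure in the coarse KSBA moduli space.

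We call a fibration over a demi-normal variety $U$ *twisted stable* if it is the coarse space of a KSBA-stable family of polarized Calabi–Yau pairs over an slc Deligne–Mumford stack $\mathscr U$. Here $\mathscr U$ has coarse space $U$ and agrees with $U$ over the smooth locus of $U$.

**Theorem 1.1.** *The pairs $(X_0,B_0+\epsilon_1A_0+\epsilon_2F_0)$ parametrized by $\overline M$ do not depend on $0<\epsilon_1\ll\epsilon_2\ll1$. Each has a morphism $f_0\colon X_0\to Z_0$ to a demi-normal projective variety of dimension $\dim Z$, with $f_{0*}\mathcal O_{X_0}=\mathcal O_{Z_0}$, such that:*

1. *$K_{X_0}+B_0\sim_{\mathbb Q}f_0^*L_0$ and $F_0=f_0^*D_0$, where $L_0+\epsilon_2D_0$ is ample, and $A_0$ is $f_0$-ample;*
2. *every irreducible component of $X_0$ dominates a component of $Z_0$;*
3. *$f_0$ is twisted stable over $Z_0\setminus D_0$.*

Since $F_0$ contains no slc center, (3) describes $X_0$ at the generic point of every slc center.

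### Stable quasimaps

Let $P$ be the normalized KSBA compactification of the moduli of the fibers, and let $\lambda$ be its Hodge class. A fibration gives a rational map $\phi\colon Z\dashrightarrow P$ and a discriminant divisor $B_Z$. We view $(Z,B_Z+\epsilon_2D,\phi)$ as a quasimap, weighted by a small ample perturbation of $\lambda$. If $Z$ is not $\mathbb Q$-factorial, this may require a small modification of $Z$ over $D$. These quasimaps have a projective compactification $\overline Q$, whose construction does not involve $X$ (§§2.3 and 5.2).

**Theorem 1.2.** *The map sending a fibration to its quasimap extends to a finite surjective morphism $\overline M^{\nu}\to\overline Q$ from the normalization of $\overline M$. In particular, if the general member of the family is determined by its quasimap, then $\overline M^\nu\cong\overline Q^\nu$.*

### A compactification without markings

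For fibrations over curves, Inchiostro and Zhao [IZ26] replace the marking by the Chow line bundle $\kappa_f$ and obtain projective moduli spaces. They ask whether their theory extends to bases of higher dimension. Definition 5.2 gives a notion of *stable log Calabi–Yau fibration* in all dimensions. A polarized log Calabi–Yau fibration with smooth base is stable as soon as $L+\epsilon\kappa_f$ is ample for $0<\epsilon\ll1$.

**Theorem 1.3.** *Fix an irreducible family of polarized log Calabi–Yau fibrations that are stable.*

1. *Every one-parameter degeneration of general members has a unique stable limit, after a finite base change.*
2. *These limits are the points of a proper Deligne–Mumford stack with projective coarse space $\overline M_{\rm Ch}$.*
3. *The normalization of $\overline M_{\rm Ch}$ is finite over a moduli space of stable quasimaps whose sources are the bases of the fibrations.*

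The theorem treats one family at a time. We do not prove boundedness in terms of numerical invariants, and we do not describe the moduli functor on non-reduced schemes. Flatness of the limit, which holds over curves, fails already over surfaces (Example 6.4).

### Extending moduli maps

Over a curve, a first limit can be produced from twisted stable maps. In higher dimension we use the following statement instead. Good reduction means the existence of a log smooth model (Definition 3.1).

**Theorem 1.4.** *Let $(Z,\Gamma)$ be a quasi-projective lc pair, and let $(X_K,\Delta_K)$ be a geometrically integral, normal, KSBA-stable pair over $K=\mathbb C(Z)$. Suppose it has good reduction at every prime divisor of $Z$ not in $\lfloor\Gamma\rfloor$. Then the map from $Z$ to the coarse KSBA moduli space is a morphism.*

### Prior and related works

Twisted stable maps [AV02] were applied to elliptic surfaces by La Nave [LaN02] and Ascher–Bejleri [AB21]. Quasimaps [CKM14] are used for fibrations over curves in [ISZ25, IZ25] and by Hashizume–Hattori [HH25]; see also [HM26]. The closest works are [ISZ25] and [IZ26]. The former also describes the fibers over $D_0$ and allows marked fibers of weight one; we do neither. Birkar [Bir22] constructs projective moduli of stable minimal models in all dimensions, whose limits can have vertical components (Example 6.3).

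For families of curves over a log smooth base, Theorem 1.4 is due to de Jong–Oort [dJO97]. Our proof uses the Higgs bundles of Viehweg–Zuo [VZ01] together with generic semipositivity, a combination used in [CP15, Taj16]. The perturbation argument of §4.1 is that of Kollár–Xu [KX20]; compare [ISZ25, §3] and [MZ23]. A countability argument is also used to prove finiteness of wall-crossing morphisms in [ABIP23].

### Outline of the paper

Section 2 collects facts on stable pairs and introduces quasimaps. Section 3 proves Theorem 1.4. Section 4 constructs limits of fibrations over a projective parameter space. Section 5 proves Theorems 1.1–1.3, and Section 6 gives examples.

### Conventions

1. We work over $\mathbb C$ and follow [KM98, Kol13, Kol23]. Divisors and weights are rational.
2. Stable pairs are marked by the summands displayed in their boundary.
3. We freely shrink the parameter space of a family, or replace it by a finite cover.
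4. A prime divisor is *$f$-exceptional* if its image has codimension at least two. An open set is *big* if its complement has codimension at least two.
5. Irreducible components count as slc centers.

## 2. Stable pairs and stable quasimaps

### 2.1. Families of stable pairs

We use three standard results.

**(K1)** Stable pairs of fixed dimension, coefficients and volume form a proper Deligne–Mumford stack with projective coarse space [Kol23, KP17]. The CM class is ample on the coarse space [PX17].

**(K2)** Let $S$ be smooth and $\Delta\ge0$. A morphism $\pi\colon(Y,\Delta)\to S$ is locally stable if and only if $(Y,\Delta+\pi^*\Sigma)$ is slc for every snc divisor $\Sigma$. If $\pi$ is proper and equidimensional, local stability near $s$ can be tested with one $\Sigma$ having $s$ as a stratum. A locally stable morphism is flat with slc fibers, and its lc centers dominate $S$ [Kol23, 4.54–4.56].

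Consequently local stability is preserved by steps of an MMP over $S$, by passing to canonical models, and by covers that are étale in codimension one. It is also preserved by composition [Pat16, Lemma 2.12].

**(K3)** Let $(Y,\Delta)$ be a $\mathbb Q$-factorial dlt pair, projective over $U$. Suppose it has a good minimal model over a dense open set whose preimage meets every lc center. Then an MMP with scaling over $U$ ends with a good minimal model [HX13, Theorem 1.1 and Corollary 2.9].

### 2.2. The moduli of the fibers

Fix a family of polarized log Calabi–Yau fibrations. By [KX20] there is $t>0$ such that the KSBA limits of the general fibers $(X_z,B_z+\epsilon A_z)$ are the same for all $0<\epsilon\le t$. They are slc Calabi–Yau pairs with an ample divisor.

Let $\mathscr P$ be the normalization of the corresponding closed substack for $\epsilon=t$, and let $P$ be its coarse space. On the universal family, the relative log canonical divisor of the Calabi–Yau pairs is the pullback of a $\mathbb Q$-Cartier class $\lambda$ on $P$.

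Let $f\colon(X,B)\to Z$ be a member of the family, or a total space of the family. Let $\mu\colon\tilde Z\to Z$ be a resolution on which $\phi$ becomes a morphism $\tilde\phi$. The canonical bundle formula [Amb04, FG14] reads
$$K_{\tilde Z}+B_{\tilde Z}+\tilde\phi^*\lambda\sim_{\mathbb Q}\mu^*L,\tag{2.1}$$
where $B_{\tilde Z}$ is the discriminant and $B_Z=\mu_*B_{\tilde Z}\ge0$. Indeed, the moduli part commutes with alterations, and it equals $\lambda$ for a stable family. The class $\lambda$ is semiample by [BFMT25, Theorem 1.5]. The definition of the discriminant and Bertini's theorem give the following.

**(K4)** If $T\geq 0$ is $\mathbb Q$-Cartier and $(X,B+f^*T)$ is lc, then $(\tilde Z,B_{\tilde Z}+\mu^*T)$ is sub-lc. Moreover $(Z,B_Z+M+T)$ is lc, where $M=\mu_*\tilde\phi^*M_P$ for a general $M_P\in|\lambda|_{\mathbb Q}$.

### 2.3. Stable quasimaps

Fix $r\ge1$ and a weight $0<c\le\frac12$. Let $\Pi$ be the space of hyperplanes $H_a\subset\mathbb P^r$. Choose $2r(r+1)$ hyperplanes $\Theta_j\subset\Pi$ in general position, and put $\Theta=\frac1{2r}\sum\Theta_j$. Then $K_\Pi+\Theta\sim_{\mathbb Q}0$, and $\Theta$ has multiplicity at most $\frac12$ everywhere.

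**Definition 2.1.** Let $Z$ be connected, projective and demi-normal. A *quasimap* from $Z$ to $\mathbb P^r$ is a divisor on $Z\times\Pi$ of the form
$$\mathcal H=\overline{\{(z,a):\psi(z)\in H_a\}}+\Xi\times\Pi,$$
where $\psi\colon Z\dashrightarrow\mathbb P^r$ is a rational map and $\Xi\ge0$. Its *base locus* is the set of $z$ with $\{z\}\times\Pi\subset\operatorname{Supp}\mathcal H$. A triple $(Z,\Delta,\mathcal H)$ is *stable* if its *incidence pair*
$$\big(Z\times\Pi,\ \Delta\times\Pi+c\mathcal H+Z\times\Theta\big)$$
is KSBA-stable. Here each $Z\times\Theta_j$ is marked separately.

For a stable triple, $(Z,\Delta+c\mathcal H_a)$ is KSBA-stable for general $a$.

The incidence pair determines the triple and has the same automorphisms. Indeed, the divisors $Z\times\Theta_j$ determine the projection to $\Pi$. The log canonical divisor minus $c(Z\times\Theta_1)$ defines the projection to $Z$.

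**Lemma 2.2.** *Let $h\colon\mathcal Z\to S$ be projective, with $\mathcal Z$ normal and $S$ smooth. Let $\psi\colon\mathcal Z\dashrightarrow\mathbb P^r$ be defined at the generic points of all fibers, and let $\mu\colon\tilde Z\to\mathcal Z$ be a resolution on which it becomes a morphism $\tilde\psi$. Let $\tilde\Delta$ be a divisor with $\Delta=\mu_*\tilde\Delta\ge0$. Assume that:*

1. *$K_{\tilde Z}+\tilde\Delta+c\tilde\psi^*H_a$ is $\mathbb Q$-linearly equivalent to the pullback of an $h$-ample divisor;*
2. *$(\tilde Z,\tilde\Delta+\mu^*h^*\Sigma)$ is sub-lc for every snc divisor $\Sigma\subset S$.*

*Then the incidence pair of $(\mathcal Z,\Delta,\psi)$ is a KSBA-stable family over $S$. Its fibers are incidence pairs of stable quasimaps.*

*Proof.* Let $\tilde{\mathcal H}$ be the incidence divisor of $\tilde\psi$. The family $(\tilde Z\times\Pi,c\tilde{\mathcal H}+\tilde Z\times\Theta)\to\tilde Z$ is locally stable, because the boundary has multiplicity at most one on each fiber. The same holds on any higher resolution. By (K2) and (2), the pair stays sub-lc after adding the pullback of $\tilde\Delta+\mu^*h^*\Sigma$.

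By (1), the resulting sub-pair is crepant to the incidence pair of $\mathcal Z$ with $h^*\Sigma$ added. So the incidence pair is locally stable by (K2). Its log canonical divisor is the sum of the pullbacks of an $h$-ample divisor and of $c\Theta_1$, so it is ample over $S$. Over the locus where $\psi$ is defined, the incidence divisor commutes with restriction to fibers. This gives the last assertion. ∎

### 2.4. Two rigidity lemmas

**Lemma 2.3.** *Let $V$ be a reduced variety with a divisor $\Delta_V$. Up to isomorphism, only countably many KSBA-stable pairs contain $(V,\Delta_V)$ as a dense open subset.*

*Proof.* Shrinking $V$, we may assume that it is smooth and that $\Delta_V=0$. A stable pair is determined by its normalization and an involution of the normalized conductor [Kol13, Proposition 5.3]. The latter is itself a stable pair, so it has finitely many involutions. We may therefore assume that $V$ is irreducible and consider only normal pairs $(X,\Delta)$.

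Fix an snc compactification $(\bar V,\Gamma)$ of $V$. Since $(X,\Delta)$ is lc, for $m$ sufficiently divisible we have
$$H^0(X,m(K_X+\Delta))\subset H^0(\bar V,m(K_{\bar V}+\Gamma)).$$
The subspace is cut out by the conditions $\operatorname{ord}_E\omega\ge-m\operatorname{coeff}_E\Delta$, for the prime divisors $E\subset X\setminus V$. If $E$ is not an lc place of $(\bar V,\Gamma)$, its log discrepancy is at least one, and the condition is automatic.

The pair $(\bar V,\Gamma)$ has countably many lc places, and the coefficients are rational. So, up to passing to a Veronese subring, there are countably many possible log canonical rings. Each determines $X$ and the embedding of $V$. Finally, there are countably many choices of a marked boundary supported on $X\setminus V$. ∎

**Lemma 2.4.** *Let $P\to\mathbb P^r$ be finite and let $V$ be a smooth variety. A morphism $V\to\mathbb P^r$ has finitely many lifts to $\mathscr P$, up to isomorphism.*

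*Proof.* There are finitely many lifts to $P$, so fix one. A dense open set $V'\subset V$ maps into a stratum of $P$ whose reduced preimage in $\mathscr P$ is a gerbe. Fix a lift $x$. For another lift $y$, the scheme $\operatorname{Isom}(x,y)|_{V'}$ is a torsor under the finite étale group scheme $\operatorname{Aut}(x)|_{V'}$, and it determines $y|_{V'}$. There are finitely many such torsors, because $\pi_1(V')$ is finitely generated. Since $\mathscr P$ is separated and $V$ is normal, $y|_{V'}$ determines $y$. ∎

## 3. Extending moduli maps across log canonical boundaries

In this section $(X_K,\Delta_K)$ is as in Theorem 1.4, and $\phi$ is its moduli map to the coarse KSBA space.

**Definition 3.1.** The pair has *good reduction* at a prime divisor $G$ if there are a smooth projective scheme $W$ over $\mathcal O_G$, a relative normal crossing divisor $\Lambda\subset W$, and a birational morphism $W_K\to X_K$, such that $\Lambda_K$ contains the exceptional divisors and the strict transform of $\Delta_K$.

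### 3.1. A Higgs bundle

Let $\mathcal G_m$ be the direct image of the $m$-th relative log pluricanonical sheaf on the KSBA stack. For $m$ large and divisible it is a vector bundle, say of rank $\rho$. Its determinant is ample on the coarse space, by (K1) and the Knudsen–Mumford expansion.

Following Viehweg, we view $\det\mathcal G_m$ as a subbundle of $\mathcal G_m^{\otimes\rho}$, which is the analogous direct image for the $\rho$-fold fiber product. Products preserve good reduction. We therefore replace $X_K$ by its $\rho$-th power, keep the original $\phi$, and put $n=\dim X_K$.

Let $\hat Y$ be a smooth projective variety with function field finite over $K$, on which the pair extends to a stable family $g\colon(\hat X,\hat\Delta)\to\hat Y$. We have a line subbundle
$$\mathcal N\subset g_*\mathcal O\big(m(K_{\hat X/\hat Y}+\hat\Delta)\big)$$
whose class is the pullback of an ample class under $\phi$. Let $\sigma$ be a nonzero rational section of $\mathcal N$, defined over $K$.

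Choose a smooth projective $V$ and a generically finite surjection $q\colon V\to X_K$ such that $q^*\sigma=u^m$ for a rational $n$-form $u$. We may assume that the preimage $\Lambda_V$ of the non-klt locus of $(X_K,\Delta_K)$ is an snc divisor. Then $u\in H^0(V,\Omega^n_V(\log\Lambda_V))$.

After an alteration of $\hat Y$, the cohomology $H^n(V\setminus\Lambda_V)$ is an admissible variation of mixed Hodge structure off an snc divisor $\hat\Sigma$, with unipotent local monodromy. Let $(\mathcal E,\theta)$ be the logarithmic Higgs bundle of its canonical extension. Then $u$ is a rational section of $\mathcal E$. We need the following negativity property.

**(H)** Let $\nu\colon C\to\hat Y$ be a morphism from a smooth projective curve. Every subsheaf of $\nu^*\mathcal E$ stable under the action of $\nu^*T_{\hat Y}(-\log\hat\Sigma)$ has degree at most zero.

For a pure variation, $\mathcal E$ is semistable with vanishing Chern classes [Sim90]. Then (H) is the characteristic zero form of [Lan22, Theorem 0.2], proved in the same paper; curves inside $\hat\Sigma$ are allowed. In the mixed case, the weight filtration filters $\mathcal E$ by Higgs subbundles with pure quotients [Kas86], and (H) follows by taking graded pieces.

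**Lemma 3.2.** *Let $G\subset\hat Y$ be a prime divisor.*

1. *We have $m\operatorname{ord}_G(u)=\operatorname{ord}_G(\sigma)$, where the orders are taken in $\mathcal E$ and $\mathcal N$.*
2. *Suppose $G$ dominates a prime divisor $G_0$ of a normal model of $K$ at which the pair has good reduction. For all derivations $\xi_1,\dots,\xi_k$ of $\mathcal O_{G_0}$,*
$$\operatorname{ord}_G(\theta_{\xi_1}\cdots\theta_{\xi_k}u)\ge\operatorname{ord}_G(u).$$

*Proof.* A finite base change multiplies all orders by the ramification index. Replacing $V$ by a higher birational model adds a direct summand to the variation, so it does not change them. After rescaling, we may thus assume that $\sigma$ generates $\mathcal N$ over $\mathcal O=\mathcal O_G$. We may also assume that $(V,\Lambda_V)$ has a semistable model $(\mathcal V,\Lambda_{\mathcal V})$ over $\mathcal O$ that maps to $\hat X$. By [SZ85],
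$$\mathcal E_G=\bigoplus_kH^k\big(\mathcal V,\Omega^{n-k}_{\mathcal V/\mathcal O}(\log(\Lambda_{\mathcal V}+\mathcal V_0))\big).$$

(1) The pair $(\hat X,\hat\Delta+\hat X_0)$ is lc over $\mathcal O$, so $u\in\mathcal E_G$. Since $\mathcal N$ is a subbundle, $\sigma$ is nonzero on some component of $\hat X_0$. A component of $\mathcal V_0$ dominates it. The map $\mathcal V\to\hat X$ is étale at its generic point, because both special fibers are reduced. So $u$ does not vanish there, and $\operatorname{ord}_G(u)=0$.

(2) Let $(\hat W,\hat\Lambda)$ be the base change to $\mathcal O$ of a model as in Definition 3.1. We may assume that there is a morphism $q\colon\mathcal V\to\hat W$. Put $\mathcal K=\omega_{\hat W/\mathcal O}(\hat\Lambda)$. By log canonicity $\sigma$ is a regular section of $\mathcal K^m$, so $u$ is a regular section of $q^*\mathcal K$. Also, $\sigma$ vanishes along each component of $\hat\Lambda$ that does not lie over the non-klt locus. Hence $u$ vanishes along each horizontal divisor in $q^{-1}\hat\Lambda$ that is not in $\Lambda_{\mathcal V}$.

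Pullback of forms, followed by multiplication by $u$, therefore gives maps
$$q^*\big(\Omega^{p}_{\hat W/\mathcal O}(\log\hat\Lambda)\otimes\mathcal K^{-1}\big)\longrightarrow\Omega^p_{\mathcal V/\mathcal O}(\log(\Lambda_{\mathcal V}+\mathcal V_0)).$$
They induce
$$\rho_k\colon H^k\big(\hat W,\Omega^{n-k}_{\hat W/\mathcal O}(\log\hat\Lambda)\otimes\mathcal K^{-1}\big)\longrightarrow\mathcal E_G,\qquad\rho_0(1)=u.$$

On the generic fiber, the same construction applies to absolute forms, and it respects the filtration by forms from the base. The Higgs field is the connecting map of this filtration. So $\theta_\xi\rho_k=\rho_{k+1}\tau_\xi$, where $\tau$ is the corresponding connecting map for $\hat W$, twisted by $\mathcal K^{-1}$.

The map $\tau$ is obtained by flat base change from $(W,\Lambda)$, which is log smooth over $\mathcal O_{G_0}$. Thus $\tau_\xi$ preserves the sources of the $\rho_k$ whenever $\xi$ is a derivation of $\mathcal O_{G_0}$. We conclude that
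$$\theta_{\xi_1}\cdots\theta_{\xi_k}u=\rho_k(\tau_{\xi_1}\cdots\tau_{\xi_k}1)\in\mathcal E_G.\qquad∎$$

### 3.2. Smooth orbifolds

**Proposition 3.3.** *Let $\mathscr Y$ be a smooth separated Deligne–Mumford stack with a normal crossing divisor $\Sigma$. Assume that its coarse space $Y$ is quasi-projective with function field $K$, and that $\mathscr Y\to Y$ is an isomorphism in codimension one. Assume good reduction at all prime divisors not in $\Sigma$. Then:*

1. *$\phi$ is a morphism on $Y$;*
2. *$\phi$ is constant on every smooth projective curve $C\to\mathscr Y$ on which $T_{\mathscr Y}(-\log\Sigma)$ is nef.*

*Proof.* Choose $\hat Y$ so that an open subset $\hat Y^\circ$ has a proper, generically finite surjection $\pi\colon\hat Y^\circ\to\mathscr Y$, with $\pi^{-1}\Sigma\subset\hat\Sigma$. On $\hat Y^\circ$ put
$$\mathcal T=\pi^*T_{\mathscr Y}(-\log\Sigma)\supset T_{\hat Y}(-\log\hat\Sigma),\qquad\mathcal S=\bigoplus_{k=0}^n\operatorname{Sym}^k\mathcal T.$$
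The formula $\beta(\xi_1\cdots\xi_k)=\theta_{\xi_1}\cdots\theta_{\xi_k}u$ defines a rational homomorphism from $\mathcal S$ to $\mathcal E$. After blowing up $\hat Y$, there is a divisor $Q$ such that $\beta\colon\mathcal S(Q)\to\mathcal E$ is regular and nowhere zero.

Put $R=\sum_G\operatorname{ord}_G(u)\,G$. By Lemma 3.2(1) we have $\mathcal O(mR)\cong\mathcal N$, so $R$ is nef. Since $\beta(1)=u$, we have $R-Q\ge0$.

We claim that $R-Q$ is exceptional over $Y$. If $G$ dominates a component of $\Sigma$, then $\mathcal T=T_{\hat Y}(-\log\hat\Sigma)$ at its generic point, and these vector fields preserve $\mathcal E$. If $G$ dominates another prime divisor, we apply Lemma 3.2(2). In both cases $G$ does not appear in $R-Q$.

Let $\nu\colon C\to\hat Y^\circ$ be a smooth projective curve with $\nu^*\mathcal T$ nef, and let $\mathcal I$ be the image of $\nu^*\beta$. This sheaf is nonzero. It is stable under $\nu^*T_{\hat Y}(-\log\hat\Sigma)$, because $\theta_\xi\beta(x)=\beta(\xi x)$ and $\theta^{n+1}=0$. So $\deg\mathcal I\le0$ by (H). On the other hand, $\mathcal I$ is a quotient of $\nu^*\mathcal S(Q)$, and $\nu^*\mathcal S$ is nef. Hence
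$$Q\cdot C\le0.\tag{3.1}$$

This applies to every curve contracted in $Y$, so $R-Q$ is nef over $Y$. The negativity lemma, applied to the Stein factorization of $\hat Y^\circ\to Y$, gives $R=Q$.

Now (3.1) says that $\phi$ is constant on every curve in $\hat Y^\circ$ on which $\mathcal T$ is nef. Lifting curves from $\mathscr Y$ gives (2), once (1) is known. For (1), note that $\phi$ contracts all curves contracted in $Y$. Its graph is therefore finite and birational over the normal variety $Y$, so $\phi$ is a morphism. ∎

### 3.3. Proof of Theorem 1.4

We may assume that $Z$ is affine of dimension at least two. Fix a closed point $z\in Z$.

**Step 1.** We replace $z$ by a union of log Calabi–Yau divisors.

Let $c\geq 0$ be the lc threshold of the maximal ideal $\mathfrak m_z$. Add $\frac ck\sum_{i=1}^k\operatorname{div}(g_i)$ to $\Gamma$, for general $g_i\in\mathfrak m_z$ and $k\gg0$. The pair stays lc, and $z$ is now an lc center.

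Take a $\mathbb Q$-factorial dlt modification that extracts an lc place over $z$. Let $E$ be the sum of the prime divisors mapping to $z$. Subtract a small multiple of $E$ from the boundary and run an MMP with scaling over $Z$. It terminates by [Bir12, Theorem 1.1]. We obtain a crepant model $p\colon(Y,\Gamma_Y)\to(Z,\Gamma)$, with $Y$ klt and $\mathbb Q$-factorial, on which $-E$ is $p$-nef.

Each step is positive on $E$, so it cannot contract the last component of $E$. By [KM98, Lemma 3.39], we have $p^{-1}(z)=\operatorname{Supp}E$. All $p$-exceptional divisors lie in $\lfloor\Gamma_Y\rfloor$.

Outside a set of codimension three, $Y$ has quotient singularities [GKKP11, Proposition 9.3]. Let $\mathscr Y$ be the canonical smooth stack over this locus, and let $\Sigma$ be the preimage of $\lfloor\Gamma_Y\rfloor$. The pair $(\mathscr Y,\Sigma)$ is lc. After removing another set of codimension three, $\Sigma$ has normal crossings. So Proposition 3.3 applies to $\mathscr Y$.

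**Step 2.** We find a curve in each component $E_i$ of $E$ on which $\phi$ is constant.

Let $\bar E$ be the normalization of $E_i$. By adjunction it carries an lc pair $(\bar E,\Delta)$ with $K_{\bar E}+\Delta\sim_{\mathbb Q}0$. By [CP15, Theorem 2.1], its orbifold cotangent sheaf $\Omega$ is generically semipositive on an adapted cover. So $\Omega$ is nef on a general complete intersection curve $C$ of large degree in that cover. It has degree zero there, so its dual is nef too.

Let $\mathscr E$ be the normalization of the preimage of $E_i$ in $\mathscr Y$, and let $\Sigma_{\mathscr E}$ be the divisor cut out by the other branches of $\Sigma$. The coarse space of $\mathscr E$ is a big open subset of $\bar E$. After a finite cover, $C$ lifts to $\mathscr E$.

Suppose that $\mathscr E\to\bar E$ has ramification index $e$ along a prime divisor $(x_1=0)$. Put $b=1$ if this divisor lies in $\Sigma_{\mathscr E}$, and $b=1-1/e$ otherwise. At a general point of the divisor, $\Omega_{\mathscr E}(\log\Sigma_{\mathscr E})$ is generated by $x_1^{-b}dx_1$ and the $dx_j$ with $j\geq2$. The sheaf $\Omega$ has the same description, with $b$ replaced by the coefficient of $\Delta$. By adjunction that coefficient is at least $b$.

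Thus $T_{\mathscr E}(-\log\Sigma_{\mathscr E})|_C$ contains the nef bundle $\Omega^\vee|_C$ as a subsheaf of full rank, and so it is nef. The sequence
$$0\to\mathcal O_{\mathscr E}\to T_{\mathscr Y}(-\log\Sigma)|_{\mathscr E}\to T_{\mathscr E}(-\log\Sigma_{\mathscr E})\to0$$
shows that $T_{\mathscr Y}(-\log\Sigma)|_C$ is nef. By Proposition 3.3, $\phi$ is constant on the image $C_i\subset E_i$ of $C$. By construction $C_i$ meets every divisor in $E_i$.

**Step 3.** Embed the moduli space in a projective space, and choose a hyperplane avoiding the points $\phi(C_i)$. Let $H\subset Y$ be the closure of its preimage. Then $H$ is disjoint from every $C_i$.

Since $H$ is $\mathbb Q$-Cartier, a nonempty intersection $H\cap E_i$ would contain a divisor of $E_i$, and so would meet $C_i$. Hence $H\cap p^{-1}(z)=\emptyset$. The affine coordinates of $\phi$ therefore have no poles near $z$. They are regular at $z$ by normality. ∎

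## 4. Minimal models for families of fibrations

### 4.1. Three minimal model programs

**Setup 4.1.** Let $S$ be a smooth projective variety, and let $f\colon X\to Z$ be a polarized log Calabi–Yau fibration over its generic point. Let $\{D_a\}$ be a family of effective $\mathbb Q$-Cartier divisors on $Z$, with $L+\epsilon D_a$ ample for $0<\epsilon\ll1$. The index $a$ ranges over a point or over an open subset of a projective space.

An *initial model* is a $\mathbb Q$-factorial dlt pair $(\mathcal X^1,\mathcal B)$, projective over $S$, with effective divisors $\mathcal A$ and $\mathcal F_a$ such that:

- (a) the generic fiber is a dlt modification of $(X,B)$, on which $\mathcal A$ and $\mathcal F_a$ are the pullbacks of $A$ and $D_a$;
- (b) the $\mathcal F_a$ are $\mathbb Q$-linearly equivalent to each other;
- (c) there is $\epsilon>0$ such that, for each $s\in S$ and general $a$, the pair $(\mathcal X^1,\mathcal B+\epsilon\mathcal A+\epsilon\mathcal F_a)$ is locally stable near $s$.

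We keep the same letters for strict transforms.

**Proposition 4.2.** *Given an initial model, $f$ extends to morphisms $\mathcal X\xrightarrow{f}\mathcal Z\xrightarrow{h}S$ of normal projective varieties, with $f_*\mathcal O_{\mathcal X}=\mathcal O_{\mathcal Z}$, such that:*

1. *$K_{\mathcal X}+\mathcal B\sim_{\mathbb Q}f^*\mathcal L$ with $\mathcal L$ semiample over $S$, and $\mathcal F_a=f^*\mathcal D_a$;*
2. *$\mathcal A$ is $f$-ample, and $\mathcal L+\epsilon_2\mathcal D_a$ is $h$-ample for $0<\epsilon_2\ll1$;*
3. *condition (c) holds on $\mathcal X$, and $K_{\mathcal X}+\mathcal B+\epsilon_1\mathcal A+\epsilon_2\mathcal F_a$ is ample over $S$ for $0<\epsilon_1\ll\epsilon_2\ll1$.*

*Proof.* We run three programs. In each, the lc centers dominate $S$ by (K2), and the relevant divisor is relatively semiample over the generic point of $S$. So (K3) applies, and the steps do not change the generic fiber. Write $J=K+\mathcal B+\epsilon_1\mathcal A+\epsilon_2\mathcal F_a$.

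First run a $(K+\mathcal B)$-MMP over $S$. It ends with a good minimal model $\mathcal X^2$, with ample model $\mathcal Z^2$. Its finitely many steps are $J$-negative when $\epsilon_1$ and $\epsilon_2$ are small.

Next run a $(K+\mathcal B+\delta\mathcal F_a)$-MMP over $\mathcal Z^2$, for small $\delta$ and general $a$. It ends with a good minimal model $\mathcal X^3$, with ample model $\mathcal Z\to\mathcal Z^2$. Since $K+\mathcal B$ is trivial over $\mathcal Z^2$, the steps are $\mathcal F_a$-negative. Hence they are $J$-negative when $\epsilon_1/\epsilon_2$ is small.

Finally, let $\mathcal X$ be the canonical model of $(\mathcal X^3,\mathcal B+\delta\mathcal A)$ over $\mathcal Z$. Both $K+\mathcal B$ and $\mathcal F_a$ are trivial over $\mathcal Z$. So $\mathcal X$ is also the ample model of $\mathcal A$, and of $J$, over $\mathcal Z$. Its generic fiber is $X\to Z$.

All these operations preserve local stability of the pair defining $J$. The effective divisor $\mathcal F_a$ is $\mathbb Q$-linearly trivial over $\mathcal Z$, so it is the pullback of an effective $\mathbb Q$-Cartier divisor $\mathcal D_a$, which is ample over $\mathcal Z^2$. The ampleness statements follow. ∎

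### 4.2. The family of bases

**Lemma 4.3.** *Let $s\in S$.*

1. *For general $M$ and $a$, the pair $(\mathcal Z,B_{\mathcal Z}+M+\epsilon_2\mathcal D_a)$ is a KSBA-stable family near $s$. In particular $h$ is flat and $\mathcal Z_s$ is demi-normal.*
2. *We have $f_{s*}\mathcal O_{\mathcal X_s}=\mathcal O_{\mathcal Z_s}$.*
3. *The open set $U\subset\mathcal Z$ over which $(\mathcal X,\mathcal B+\epsilon_1\mathcal A)\to\mathcal Z$ is KSBA-stable is dense in $\mathcal Z_s$.*

*Proof.* The dimension of $\mathcal Z_s$ is the numerical dimension of $f^*(\mathcal L+\epsilon_2\mathcal D_a)$ on $\mathcal X_s$. This is constant because $\mathcal X$ is flat over $S$. So $h$ is equidimensional.

Let $\Sigma$ be an snc divisor having $s$ as a stratum. Apply (K4) near $s$ with $T=\epsilon_2\mathcal D_a+h^*\Sigma$. Then (1) follows from (K2).

The Stein factorization of $f_s$ is reduced and maps bijectively to the seminormal variety $\mathcal Z_s$. This gives (2).

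For (3), take general very ample divisors $H_1,\dots,H_d$ on $\mathcal Z$, where $d=\dim\mathcal Z_s$. They cut out general points $z$ on every component of $\mathcal Z_s$. At such a point $h$ is smooth, and $f$ is flat by the fiberwise criterion. The divisor $T=h^*\Sigma+\sum H_i$ is snc near $z$ and has $z$ as a stratum. By Bertini's theorem $(\mathcal X,\mathcal B+\epsilon_1\mathcal A+f^*T)$ is lc. So $z\in U$ by (K2). ∎

### 4.3. The orbifold structure

**Proposition 4.4.** *Let $\mathcal Z^\circ\subset\mathcal Z$ be an open set on which $\phi\colon\mathcal Z\dashrightarrow P$ is a morphism, and let $Z^\circ$ be its generic fiber. Assume that $X\to Z$ is KSBA-stable over a big open subset of $Z^\circ$, and has no exceptional divisor over $Z^\circ$. Then $f_s$ is twisted stable over $\mathcal Z^\circ_s$ for every $s\in S$.*

*Proof.* Restrict everything to $\mathcal Z^\circ$. By the hypothesis and Lemma 4.3(3), the set $U$ is big. So $B_{\mathcal Z}=0$. The divisor $M$ is $\mathbb Q$-Cartier, because $\phi$ is a morphism. By Lemma 4.3(1), the morphism $\mathcal Z^\circ\to S$ is then locally stable with zero boundary.

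The stable family over $U$ gives a morphism $U\to\mathcal Z^\circ\times_P\mathscr P$. Let $\mathscr Z$ be the normalization of the target in $U$. It is a normal Deligne–Mumford stack with coarse space $\mathcal Z^\circ$, and it agrees with $\mathcal Z^\circ$ over $U$. Hence $\mathscr Z\to S$ is locally stable. By purity of the branch locus, $\mathscr Z\to\mathcal Z^\circ$ is an isomorphism over the smooth locus of $\mathcal Z^\circ$.

Let $\mathscr X\to\mathscr Z$ be the pullback of the universal family. Let $(X',B'+\epsilon_1A')$ be its coarse space. This pair is normal and locally stable over $S$. It is equidimensional over $\mathcal Z^\circ$, and it agrees with $\mathcal X$ over $U$. Thus $\mathcal X\dashrightarrow X'$ is a birational contraction. It is crepant for $\mathcal B$ and $B'$, since both log canonical divisors are pulled back from $\mathcal L$.

Suppose that it contracts a prime divisor $E$. Then $E$ is $f$-exceptional, so it does not dominate $S$. It is therefore a component of the pullback of a prime divisor $\Sigma_1\subset S$. Over the generic point of $\Sigma_1$, the divisor $E$ is an lc place of $(X',B')$ with the pullback of $\Sigma_1$ added. This pair stays lc after adding $\epsilon_1A'$. So $\operatorname{ord}_EA'=0$, and $E$ is not a component of $\mathcal A$ either.

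Take a common resolution with morphisms $p$ to $\mathcal X$ and $q$ to $X'$. We have shown that $p_*q^*A'=\mathcal A$ and $q_*p^*\mathcal A=A'$. Both $\mathcal A$ and $A'$ are ample over $\mathcal Z^\circ$. The negativity lemma, applied twice, gives $p^*\mathcal A=q^*A'$. Hence $\mathcal X\cong X'$.

Coarse spaces commute with base change in characteristic zero, and smooth points of $\mathcal Z_s$ are smooth points of $\mathcal Z$. So $\mathscr X_s\to\mathscr Z_s$ is the required family. ∎

## 5. Applications to moduli spaces

### 5.1. The KSBA boundary

*Proof of Theorem 1.1.* Shrink the parameter space to a smooth variety $S^\circ$, over which the family is stable for all $0<\epsilon_1\ll\epsilon_2\ll1$. A log resolution of the generic fiber of $f$ spreads out over a dense open subset of the total base. So only finitely many prime divisors of the total base have bad reduction. After shrinking $S^\circ$, they all dominate $S^\circ$, and hence lie in the marking.

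Fix one sufficiently small choice of the weights. By (K1), after an alteration and further shrinking, the family extends to a stable family over a smooth projective $S\supset S^\circ$. We may assume that $\Sigma=S\setminus S^\circ$ is an snc divisor. By (K2) the total space is normal, and a $\mathbb Q$-factorial dlt modification of it is an initial model for the single divisor $D$.

Let $\mathcal X\to\mathcal Z\to S$ be given by Proposition 4.2. By separatedness it agrees with the original family over $S^\circ$. It is stable for all $0<\epsilon_1\ll\epsilon_2\ll1$, and $S\to\overline M$ is surjective. So the pairs in $\overline M$ are exactly the fibers $\mathcal X_s$. Together with Lemma 4.3, this proves everything up to and including (1).

Put $\mathcal Z^\circ=\mathcal Z\setminus\operatorname{Supp}\mathcal D$. By (K4), the pair $(\mathcal Z^\circ,B_{\mathcal Z}+M+h^*\Sigma)$ is lc. The generic fiber of $f$ has good reduction at every prime divisor of $\mathcal Z^\circ$ not over $\Sigma$. By Theorem 1.4, $\phi$ is a morphism on $\mathcal Z^\circ$. Proposition 4.4 now gives (3).

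No component of $\mathcal X_s$ lies in $\mathcal F_s$, and a stable family is flat. So (3) implies (2). ∎

**Remark 5.1.** For a one-parameter family, the limit can be found without an MMP on $X$. First compute the KSBA limit of $(Z,B_Z+M+\epsilon_2D)$. Over the complement of $D_0$ in the total base, glue the given family to the coarse space of $\mathscr X$. Since $F_0$ has codimension two in $\mathcal X$, the algebra $\bigoplus_m f_*\mathcal O(m\mathcal A)$ is the direct image of its restriction to this open set. Its relative Proj is $\mathcal X$.

### 5.2. The finite morphism

*Proof of Theorem 1.2.* We keep the notation of §5.1.

**Step 1.** We construct a family of stable quasimaps over $S$.

Let $N$ be a general very ample divisor on $P$. By (K4), every lc center of $(\mathcal Z,B_{\mathcal Z}+M)$ meets $\mathcal Z^\circ$. Take a $\mathbb Q$-factorial dlt modification, and add to its boundary a small multiple of the closure of $\phi^*N$. By (K3), this pair has a canonical model $\mathcal Z^+$ over $\mathcal Z$.

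The morphism $\mathcal Z^+\to\mathcal Z$ is an isomorphism over $\mathcal Z^\circ$. It is small, because all extracted divisors meet the preimage of $\mathcal Z^\circ$. The closure $N^+$ of $\phi^*N$ in $\mathcal Z^+$ is $\mathbb Q$-Cartier and ample over $\mathcal Z$. We keep the letters $\mathcal L$ and $\mathcal D$ for their pullbacks.

Let $\mu\colon\tilde Z\to\mathcal Z^+$ resolve $\phi$, and write $\mu^*N^+=\tilde\phi^*N+E_N$. The divisor $E_N$ lies over $\mathcal D$, so $E_N\le b\,\mu^*\mathcal D$ for some $b>0$. For $0<\epsilon_3\ll\epsilon_2$, put
$$\tilde\Delta=B_{\tilde Z}+\epsilon_2\mu^*\mathcal D+\epsilon_3E_N.$$
Choose a finite morphism $\psi\colon P\to\mathbb P^r$ and $0<c\le\frac12$ with $c\,\psi^*\mathcal O(1)\sim_{\mathbb Q}\lambda+\epsilon_3N$. By (2.1),
$$K_{\tilde Z}+\tilde\Delta+\tilde\phi^*(\lambda+\epsilon_3N)\sim_{\mathbb Q}\mu^*(\mathcal L+\epsilon_2\mathcal D+\epsilon_3N^+).$$
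The divisor in parentheses on the right is ample over $S$. Hypothesis (2) of Lemma 2.2 follows from (K4), applied with the weight $\epsilon_2+b\epsilon_3$ on $\mathcal D$.

We obtain a family of stable quasimaps $(\mathcal Z^+_s,\Delta_s,\mathcal H_s)$, where $\Delta=B_{\mathcal Z}+\epsilon_2\mathcal D$. Let $\overline Q$ be the image of $S$ in the coarse KSBA space of incidence pairs. It is projective, and it is the closure of the locus of quasimaps of general members. If $\lambda$ is ample, we may instead take $\epsilon_3=0$ and $\mathcal Z^+=\mathcal Z$.

The set $\mathcal Z_s^\circ$ is dense in $\mathcal Z^+_s$. It is the complement of the union of $\operatorname{Supp}\Delta_s$ and the base locus of $\mathcal H_s$.

**Step 2.** The morphisms $S\to\overline M$ and $S\to\overline Q$ contract the same curves.

Since $\mathbb C$ is uncountable, it suffices to show that each of the two images of a point $s$ leaves only countably many possibilities for the other.

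Suppose that the marked pair $\mathcal X_s$ is given. It determines $f_s$, as the ample model of $K+\mathcal B_s+\epsilon_2\mathcal F_s$. So it determines $\mathcal Z_s^\circ$. It determines $\phi_s\colon\mathcal Z^\circ_s\to P$ up to finitely many choices, which come from the normalization in the definition of $P$. The dense open subset $\mathcal Z_s^\circ\times\Pi$ of the incidence pair is therefore one of finitely many pairs. Now apply Lemma 2.3.

Conversely, suppose that the quasimap is given. It determines the smooth locus $V$ of $\mathcal Z^\circ_s$, and the morphism $\psi\circ\phi_s$ on $V$. By Proposition 4.4, $f_s$ is pulled back along a lift $V\to\mathscr P$. By Lemma 2.4, there are finitely many possibilities for the dense open subset $f_s^{-1}(V)\subset\mathcal X_s$ and its boundary. Again apply Lemma 2.3.

**Step 3.** Let $I$ be the image of $S$ in $\overline M\times\overline Q$. Every curve in $I$ is the image of a curve in $S$. By Step 2, both projections from $I$ are finite.

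A general member determines its quasimap uniquely, because its general fiber lies in the locus where the normalization defining $P$ is an isomorphism. So $I\to\overline M$ is birational. Hence $\overline M^\nu=I^\nu$, and this variety is finite over $\overline Q$. ∎

### 5.3. Stability without markings

Let $P'$ be the closure of the locus of fibers in the coarse KSBA space, with coefficient $t$ as in §2.2. Embed $P'$ in $\mathbb P^r$ by a multiple $\ell\kappa$ of the CM class. Write $s_a$ for the linear form of $H_a$.

Consider a morphism $f\colon X\to Z$ of connected projective demi-normal varieties, with $f_*\mathcal O_X=\mathcal O_Z$, such that every component of $X$ dominates a component of $Z$. Assume the following.

**(LCY)** We have $K_X+B\sim_{\mathbb Q}f^*L$ with $L$ semiample. The divisor $A$ is $\mathbb Q$-Cartier and $f$-ample, and $(X,B+\epsilon A)$ is slc for $0<\epsilon\ll1$. The general fibers lie in $P'$.

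Let $n$ be the relative dimension. Over the smooth locus of $Z$, choose $m$ with $\mathcal K=m(K_{X/Z}+B+tA)$ Cartier, and define the $\mathbb Q$-line bundle
$$\kappa_f=\frac1{m^{n+1}}\sum_{j=0}^{n+1}(-1)^{n+1-j}\binom{n+1}{j}\det Rf_*\mathcal O(j\mathcal K).\tag{5.1}$$
Where $f$ is flat, and so in codimension one, this is the Deligne self-pairing of $K_{X/Z}+B+tA$. Over the stable locus it is canonically $\phi^*\kappa$.

For general $a$, we may thus regard $\phi^*s_a$ as a rational section of $\ell\kappa_f$. The closure $D_a$ of its divisor is a *Chow divisor*. Let $\operatorname{Bs}(f)$ be the set of points lying on the general $D_a$.

**Definition 5.2.** The morphism $f$ is a *stable log Calabi–Yau fibration* if, in addition:

- **(Qmap)** $f$ is twisted stable over $Z\setminus\operatorname{Bs}(f)$;
- **(Sing)** no slc center of $(X,B)$ maps into $\operatorname{Bs}(f)$;
- **(Stab)** $D_a$ is $\mathbb Q$-Cartier, and $L+\epsilon D_a$ is ample for $0<\epsilon\ll1$.

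These conditions are modeled on [IZ26, Definition 1.1]. A *stable limit* is the special fiber of a flat family of such fibrations over a smooth pointed curve. We require that $K+B$ is pulled back from the total base, that $A$ and the Chow divisors of the total family are $\mathbb Q$-Cartier, and that the latter restrict to the Chow divisors of the fibers.

The next lemma is the minimizing property of the CM degree [WX14, IZ26]. We include a proof of the form that we use.

**Lemma 5.3.** *Suppose that $X$ is normal, and write $D_a=\Xi+\overline{\phi^*H_a}$. Then $\Xi\ge0$. Its components are exactly the prime divisors over whose generic points $f$ is not KSBA-stable.*

*Proof.* Work over the henselized local ring of a prime divisor of $Z$, and put $\Delta=B+tA$. Make a base change of degree $e$ over which there is a stable model $X^{\rm st}$. Let $X'$ be the normalized base change of $X$. On a common resolution of $X'$ and $X^{\rm st}$, let $J$ and $J^{\rm st}$ be the pullbacks of the relative log canonical divisors of $X$ and $X^{\rm st}$. Then $E=J-J^{\rm st}$ is vertical.

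By the logarithmic ramification formula and the local stability of $X^{\rm st}$, the image of $E$ on $X'$ is at least the pullback of
$$\Delta^{\rm vert}+X_0-(X_0)_{\rm red}.$$
Since $-E$ is nef over $X'$, we get $E\ge0$. The coefficient of $\Xi$ is
$$\frac\ell e\sum_{i=0}^nE\cdot J^i\cdot(J^{\rm st})^{n-i}\ge0.$$

If it vanishes, the term with $i=0$ shows that $E$ is exceptional over $X^{\rm st}$. As $E$ is nef over $X^{\rm st}$, it is zero. Then $\Delta^{\rm vert}=0$, the fiber $X_0$ is reduced, and $(X,\Delta+X_0)$ is lc. The converse is clear. ∎

**Remark 5.4.** For a polarized log Calabi–Yau fibration, (Sing) is automatic. By Lemma 5.3 and the proof of Proposition 4.4, (Qmap) holds if every exceptional divisor lies over $\operatorname{Bs}(f)$. This is so when $Z$ is smooth. Indeed, by (K2), a divisor centered over a subset of codimension two in a smooth base has log discrepancy at least two for a stable family.

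*Proof of Theorem 1.3.*

**Step 1.** We construct an initial model for the Chow divisors.

Choose an auxiliary ample marking $D'$ containing $\operatorname{Bs}(f)$. Section 5.1 gives $\mathcal X'\to\mathcal Z'\to S$, with $\phi$ regular off $\mathcal D'$. Let $\mathcal X^1$ be a $\mathbb Q$-factorial dlt modification of $(\mathcal X',\mathcal B)$.

Define $\mathcal F_a$ on $\mathcal X^1$ as the sum of two divisors. The first is the closure of the fixed part of the pullbacks of the $D_a$. The second is the member, indexed by $a$, of the mobile system defining $\mathcal X^1\dashrightarrow\mathbb P^r$. The base locus of the $\mathcal F_a$ lies over $\mathcal D'$, so it contains no slc center of any fiber. This gives (c) near each point of $S$. Openness of local stability and quasi-compactness of $S$ give a uniform $\epsilon$.

**Step 2.** The fibers of the family $\mathcal X\to\mathcal Z\to S$ given by Proposition 4.2 are stable.

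The fixed part of the $\mathcal D_a$ has no vertical component. By Lemma 4.3(3), the same is true for the Chow divisors of $\mathcal X\to\mathcal Z$. The two systems have the same mobile part and agree on the generic fiber, so they are equal.

Both $\mathcal X$ and $\mathcal Z$ are flat over $S$. Hence (5.1) commutes with base change over the smooth locus of $h$, compatibly with its identification with $\phi^*\kappa$. For general $a$, the divisor $\mathcal D_a$ contains no codimension one singular point of $\mathcal Z_s$, by Lemma 4.3(1). So it restricts to the Chow divisor of $f_s$.

Let $\mathcal Z^\circ$ be the complement of the base locus of the $\mathcal D_a$. These divisors are $\mathbb Q$-Cartier, so $\mathcal Z_s^\circ=\mathcal Z_s\setminus\operatorname{Bs}(f_s)$. The map $\phi$ is regular on $\mathcal Z^\circ$, since the functions $\phi^*(s_b/s_a)$ have no poles off $\mathcal D_a$. Proposition 4.4 gives (Qmap), and Proposition 4.2 gives the other conditions. As in §5.1, every component of $\mathcal X_s$ dominates a component of $\mathcal Z_s$.

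**Step 3.** We prove the three assertions.

Restricting to curves in $S$ gives the existence in (1). For any stable limit and general $a$, the pair with boundary $B+\epsilon_1A+\epsilon_2f^*D_a$ is a KSBA-stable family near the special point. Separatedness shows that it is unique. The base is then the ample model of $K+B+\epsilon_2f^*D_a$. This proves (1), and shows that the stable limits are exactly the $f_s$.

The divisors $\mathcal F_a$ form a quasimap from $\mathcal X$. Give it weight $\epsilon_2$ and boundary $\mathcal B+\epsilon_1\mathcal A$. By Lemma 2.2, with the fixed part placed in $\tilde\Delta$, its incidence pair is a KSBA-stable family over $S$. By Step 2, the fiber over $s$ is constructed canonically from $f_s$. By §2.3, it determines $f_s$ and has the same automorphisms. The reduced image of $S$ in the KSBA stack therefore proves (2).

For (3), write $\mu^*\mathcal D_a=\tilde\phi^*H_a+\tilde\Xi$ on a resolution of $\mathcal Z$. Apply Lemma 2.2 with $\tilde\Delta=B_{\tilde Z}+\epsilon_2\tilde\Xi$ and the ample class $\lambda+\epsilon_2H_a$ on $P$. Its hypotheses follow from (2.1) and (K4). We get stable quasimaps with sources $\mathcal Z_s$. Again $\mathcal Z_s^\circ$ is the complement of the boundary and the base locus. Steps 2 and 3 of §5.2 now apply, with the incidence pair of $\mathcal X_s$ in place of $\mathcal X_s$. ∎

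## 6. Examples

**Example 6.1 (Genus one fibrations).** Let $f$ have general fiber $E$ of genus one, over a base of any dimension. We allow multiple fibers and do not assume a section. An $f$-ample line bundle of fiber degree $k$ defines a multisection, given by the points $p$ for which $\mathcal O_E(kp)$ is its restriction to $E$. This multisection is a coset of $E[k]$ on the general fiber. After adding vertical components, it is an $f$-ample divisor $A$.

The pair $(E,A|_E)$ depends only on $j(E)$. So $P$ is the $j$-line or a point, and we can take $\epsilon_3=0$, $\psi=j$ and $c=\frac1{12}$. Thus $\overline M^\nu$ is finite over the compactification of the stable pencils $(Z,B_Z+\epsilon_2D,j)$. For a given marking, this target does not depend on $k$.

**Example 6.2 (Abelian and K3 fibrations).** For principally polarized abelian fibers with their theta divisors, $P$ is finite over the second Voronoi compactification [Ale02]. For K3 fibers with a recognizable divisor, it is finite over a semitoroidal compactification [AE23]. In both cases $\phi$ lifts a period map. Theorem 1.2 then describes the compactification for the total spaces in terms of weighted period maps from the base.

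**Example 6.3 (The marking is needed).** Let $g\colon C\to\mathbb P^1$ be a map from a curve of genus at least two. On $X=C\times\mathbb P^1$, let $B$ be half the sum of four constant sections, and let $A$ be the graph of $g$. The projection to $C$ is KSBA-stable everywhere, but it is not equisingular where $A$ meets $B$. Take $D=0$.

Degenerate $g$ to a stable map from $C_1\cup R\cup C_2$, where the $C_i$ have positive genus and $R$ is a rational bridge of degree one. Such a map is smoothable if its degrees on the $C_i$ are large. The KSBA limit is $(C_1\cup R\cup C_2)\times\mathbb P^1$. The ample model of $K+B$ contracts the component $R\times\mathbb P^1$ to a point, so Theorem 1.1(2) fails without the marking.

**Example 6.4 (Limits need not be flat).** Consider
$$X_\tau=\{x_0y_0+x_1y_1+\tau x_2y_2=0\}\subset\mathbb P^2_x\times\mathbb P^2_y,$$
fibered over $\mathbb P^2_x$. Let $A$ be cut out by a general form of bidegree $(4,4)$, let $B=\frac12A$, and let $D$ be the discriminant curve. Then $L=0$, and $X_\tau$ is a $\mathbb P^1$-bundle for $\tau\neq0$.

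The threefold $X_0$ has one node, and $(X_0,B_0)$ is klt. So $(X_0,B_0+\epsilon_1A_0+\epsilon_2F_0)$ is the KSBA limit. By Remark 5.4, $X_0\to\mathbb P^2$ is also the limit in Theorem 1.3. Its fiber over $(0:0:1)$ is $\mathbb P^2$.
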